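\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\large \bf A short enumeration of the central configurations\\
of two pairs of opposite masses.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.}
Celli showed that four non-zero masses \(x\), \(-x\), \(y\), \(-y\) have exactly
three planar non-collinear central configurations if \(|x|\ne |y|\)
(one parallelogram and two trapezoids), and exactly two if \(|x|=|y|\)
(both diamonds). We give a short self-contained proof, which includes his
description of the shapes. The injectivity property of the field of a dipole is
deduced from the law of cosines. Each of the two remaining cases then reduces to
one monotonic equation in one unknown. The proof applies to every force
proportional to a negative power of the distance.

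\section{Introduction.}

Consider \(N\) bodies at distinct points \(\vec r_1\), ..., \(\vec r_N\) of the
Euclidean plane, with non-zero masses \(m_1\), ..., \(m_N\) of either sign.
We write \(r_{ij}=\|\vec r_j-\vec r_i\|\), \(s_{ij}=r_{ij}^{-3}\) and
\(\vec F(\vec e)=\vec e/\|\vec e\|^3\). The Newtonian acceleration of body \(i\) is:
\[\vec\gamma_i=\sum_{j\ne i}m_j\vec F(\vec r_j-\vec r_i)
=\sum_{j\ne i}m_js_{ij}(\vec r_j-\vec r_i).\]
One calls the configuration {\sl central}, with {\sl multiplier} \(\xi\), when:
\[\vec\gamma_j-\vec\gamma_i=\xi(\vec r_j-\vec r_i)\quad\mbox{for all }i,\ j.\]
These are the configurations which keep their shape when released from rest.
We count them with labelled bodies and up to similarities, reflections included.\\

Smale asked whether their number is finite for positive masses ([7]).
For four bodies, this was proved by Hampton and Moeckel ([5]), and extended to
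masses of any sign by Yu and Zhu ([8]). Exact lists are much rarer.
Albouy obtained the list for four equal masses ([1], [2]). Celli ([4]) treated the masses
\[(m_1,m_2,m_3,m_4)=(x,-x,y,-y),\]
and found that {\sl there are exactly three planar non-collinear central
configurations if \(|x|\ne|y|\), and exactly two if \(|x|=|y|\)}.\\

His proof is the only one we know of. It first shows that the field of a dipole is
one-to-one up to central symmetry, by determining the sign of a Jacobian and
applying a covering argument which he credits to Chenciner and Albouy.
The cases \(\xi=0\) and \(\xi\ne0\) then each lead to the intersection of two
curves in a plane of mutual distances; in the second case the number of
intersections is justified by a figure. Finally, two deformations of the masses
show that the distances found belong to actual configurations. One deformation
requires an elimination, and the other starts from a numerical solution.\\

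In this article we prove the same result, as theorems \ref{zero} and
\ref{nonzero} below. We keep from [4] the division into two cases, the idea of
using the dipole, and the equations (\ref{linear}) and (\ref{sums}), all of which
are proved again here. The new part is the way the equations are solved.
A comparison of two angles replaces the Jacobian and the covering argument.
A suitable unknown turns each intersection problem into a monotonic equation.
Direct inequalities replace the two deformations.\\

After renumbering the bodies, we may and do assume throughout that \(0<x\le y\).

\section{The field of a dipole and the law of cosines.}

The following statement is a symmetric form of the dipole lemma
([4], proposition 1).

\begin{prop}
\label{pairs}
Let \(\vec e_1\), ..., \(\vec e_4\) be non-zero vectors of the plane such that
\(\sum\vec e_i=\vec 0\) and \(\sum\vec F(\vec e_i)=\vec 0\).
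Then they form two pairs of opposite vectors.
\end{prop}

{\bf Proof.} Number the vectors so that their lengths satisfy
\(\ell_1\le\ell_2\le\ell_3\le\ell_4\). If \(\ell_1=\ell_4\), they are the sides of
a plane rhombus, possibly folded, and the conclusion holds. So let \(\ell_1<\ell_4\), and
put \(s_i=\ell_i^{-3}\). Eliminating \(\vec e_4\), and then \(\vec e_1\), between the
two hypotheses gives:
\begin{equation}
\label{cone}
\begin{aligned}
(s_1-s_4)\vec e_1&=(s_2-s_4)(-\vec e_2)+(s_3-s_4)(-\vec e_3),\\
(s_1-s_4)\vec e_4&=(s_1-s_2)(-\vec e_2)+(s_1-s_3)(-\vec e_3).
\end{aligned}
\end{equation}
Thus \(\vec e_1\) and \(\vec e_4\) are non-negative combinations of \(-\vec e_2\)
and \(-\vec e_3\). So the angle \(\theta\in[0,\pi]\) between \(\vec e_1\) and
\(\vec e_4\) is at most the angle \(\theta'\in[0,\pi]\) between \(\vec e_2\) and
\(\vec e_3\), that is:
\[1+\cos\theta\ge1+\cos\theta'\ge0.\]
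By the law of cosines, the equality
\(\|\vec e_1+\vec e_4\|^2=\|\vec e_2+\vec e_3\|^2\) reads:
\[(\ell_4-\ell_1)^2+2\ell_1\ell_4(1+\cos\theta)
=(\ell_3-\ell_2)^2+2\ell_2\ell_3(1+\cos\theta').\]
The vectors \(\vec F(\vec e_i)\) have the same directions as the \(\vec e_i\), so
this identity also holds with each \(\ell_i\) replaced by \(\ell_i^{-2}\).
If \(\ell_1\ell_4\ge\ell_2\ell_3\), the first identity gives
\(\ell_4-\ell_1\le\ell_3-\ell_2\). Otherwise, the second gives
\(\ell_1^{-2}-\ell_4^{-2}\le\ell_2^{-2}-\ell_3^{-2}\).
In both cases, the ordering of the lengths forces \(\ell_1=\ell_2\) and
\(\ell_3=\ell_4\). Now (\ref{cone}) becomes \(\vec e_1=-\vec e_2\),
\(\vec e_4=-\vec e_3\). QED

\section{Central configurations with \(\xi=0\): the parallelogram.}

\begin{thm}
\label{zero}
The masses \(x\), \(-x\), \(y\), \(-y\) have no planar non-collinear central
configuration with \(\xi=0\) if \(x=y\), and exactly one if \(x<y\).
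This configuration is a parallelogram with diagonals \([\vec r_1,\vec r_2]\) and
\([\vec r_3,\vec r_4]\), and:
\[r_{12}>r_{13}=r_{24}>r_{34}>r_{14}=r_{23}.\]
In particular, the longer diagonal joins the masses of smaller absolute value,
and the longer sides join masses of the same sign.
\end{thm}

{\bf Proof.} The condition to be met is that the four accelerations be equal. We have:
\[\vec\gamma_3-\vec\gamma_4=x\left(\vec F(\vec r_1-\vec r_3)+\vec F(\vec r_3-\vec r_2)
+\vec F(\vec r_2-\vec r_4)+\vec F(\vec r_4-\vec r_1)\right),\]
and the four arguments of \(\vec F\) add up to \(\vec 0\).
If \(\vec\gamma_3=\vec\gamma_4\), proposition \ref{pairs} shows that the first argument
is opposite to one of the others. As \(\vec r_1\ne\vec r_2\) and
\(\vec r_3\ne\vec r_4\), it is opposite to the third. So, for a suitable origin:
\[\vec r_1=-\vec r_2=\vec a,\qquad \vec r_3=-\vec r_4=\vec b,\]
where \(\vec a\) and \(\vec b\) are linearly independent.
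For any parallelogram of this form:
\begin{align*}
\vec\gamma_1=\vec\gamma_2&=\bigl(2xs_{12}+y(s_{14}-s_{13})\bigr)\vec a+y(s_{13}+s_{14})\vec b,\\
\vec\gamma_3=\vec\gamma_4&=x(s_{13}+s_{14})\vec a+\bigl(2ys_{34}+x(s_{14}-s_{13})\bigr)\vec b.
\end{align*}
Fix the scale by \(r_{13}=1\), and write \(s_{14}=1+t\).
The four accelerations are then equal exactly when:
\begin{equation}
\label{linear}
s_{12}=1-\alpha t,\quad s_{34}=1+\beta t,\qquad\mbox{where }
\alpha=\frac{y-x}{2x},\quad\beta=\frac{y-x}{2y}.
\end{equation}
Thus \(t\) determines all the distances. With \(\varphi(s)=s^{-2/3}\), the
parallelogram law \(r_{12}^2+r_{34}^2=2+2r_{14}^2\) becomes:
\begin{equation}
\label{H}
H(t):=\varphi(1-\alpha t)+\varphi(1+\beta t)-2\varphi(1+t)=2.
\end{equation}
If \(x=y\), then \(H(t)=2-2\varphi(1+t)<2\), and there is no solution.\\

Let \(x<y\), so that \(0<\beta<\alpha\) and \(\beta<1\). The function \(H\) is
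defined for \(-1<t<1/\alpha\). For \(t\le0\), we have \(\varphi(1-\alpha t)\le1\)
and \(\varphi(1+\beta t)\le\varphi(1+t)\), so \(H(t)<1\). For \(t\ge0\), since
\(|\varphi'|\) is decreasing:
\[H'(t)=\alpha|\varphi'(1-\alpha t)|-\beta|\varphi'(1+\beta t)|+2|\varphi'(1+t)|>0.\]
Also \(H(t)\to+\infty\) as \(t\to1/\alpha\). So (\ref{H}) has exactly one root,
which is positive. The distances it defines satisfy \(r_{12}>1>r_{34}>r_{14}\).\\

It remains to realize these distances. Equation (\ref{H}) gives
\(r_{12}^2<2+2r_{14}^2<4\). The convexity inequality \(r^{-3}\ge4-3r\) gives:
\[8-3(r_{12}+r_{34})\le s_{12}+s_{34}=2-(\alpha-\beta)t<2.\]
Hence \(0<r_{12}-r_{34}<2<r_{12}+r_{34}\). So there are independent vectors
\(\vec a\), \(\vec b\) of lengths \(r_{12}/2\), \(r_{34}/2\) with
\(\|\vec a-\vec b\|=1\), and (\ref{H}) gives \(\|\vec a+\vec b\|=r_{14}\).
The corresponding parallelogram satisfies (\ref{linear}). QED

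\section{Central configurations with \(\xi\ne0\): the two trapezoids.}

Since the total mass is zero, the {\sl vector of inertia}
\(\vec\lambda=\sum m_i\vec r_i\) is the same for every choice of origin.
In a central configuration, the equality of action and reaction gives:
\begin{equation}
\label{lambda}
\xi\vec\lambda=\sum m_i\,\xi(\vec r_i-\vec r_1)=\sum m_i(\vec\gamma_i-\vec\gamma_1)=\vec 0.
\end{equation}
When \(\vec\lambda=\vec 0\), the classical Laura-Andoyer equations (see [3]) take
the following form, found in [4].

\begin{prop}
\label{criterion}
Suppose that \(\vec\lambda=\vec 0\) and that no three of the four bodies lie on a line.
Then the configuration is central if and only if:
\begin{equation}
\label{sums}
s_{12}+s_{34}=s_{13}+s_{24}=s_{14}+s_{23}.
\end{equation}
\end{prop}

{\bf Proof.} Let \(\{i,j,k,l\}=\{1,2,3,4\}\) and
\(D_n=\det(\vec r_n-\vec r_i,\vec r_j-\vec r_i)\). We have \(D_k\ne0\), and
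\(\vec\lambda=\vec 0\) gives \(m_kD_k+m_lD_l=0\). Therefore:
\begin{align*}
\det(\vec\gamma_j-\vec\gamma_i,\vec r_j-\vec r_i)
&=m_kD_k(s_{jk}-s_{ik})+m_lD_l(s_{jl}-s_{il})\\
&=m_kD_k(s_{jk}+s_{il}-s_{ik}-s_{jl}).
\end{align*}
So (\ref{sums}) holds if and only if there are numbers \(\xi_{ij}\) such that
\(\vec\gamma_j-\vec\gamma_i=\xi_{ij}(\vec r_j-\vec r_i)\) for all \(i\ne j\).
Adding these relations around a triangle \(ijk\) gives
\(\xi_{ij}=\xi_{jk}=\xi_{ki}\), so such numbers are necessarily all equal. QED\\

As in [4], a trapezoid is called {\sl semi-balanced} if the orthogonal projections
of its bases on a line parallel to them meet, and neither contains the other.

\begin{thm}
\label{nonzero}
The masses \(x\), \(-x\), \(y\), \(-y\) have exactly two planar non-collinear
central configurations with \(\xi\ne0\). Both are semi-balanced trapezoids with
bases \([\vec r_1,\vec r_2]\) and \([\vec r_3,\vec r_4]\), whose diagonals join
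masses of the same sign. We have \(xr_{12}=yr_{34}\), so the masses of larger
absolute value lie on the shorter base. Each trapezoid is obtained from the other
by a reflection in a line orthogonal to the bases, followed by the exchanges
\(1\leftrightarrow2\), \(3\leftrightarrow4\). For \(x=y\), both are diamonds.
\end{thm}

{\bf Proof.} If \(\xi\ne0\), then (\ref{lambda}) gives \(\vec\lambda=\vec 0\), that is,
\(x(\vec r_2-\vec r_1)=y(\vec r_3-\vec r_4)\). A non-collinear configuration with
this property is similar to exactly one configuration of the form:
\[\vec r_1=(-y,0),\quad\vec r_2=(y,0),\quad\vec r_3=(u+x,h),\quad\vec r_4=(u-x,h),
\qquad h>0.\]
This is a trapezoid with diagonals \([\vec r_1,\vec r_3]\) and \([\vec r_2,\vec r_4]\).
By theorem \ref{zero}, it cannot be central with \(\xi=0\). So, by proposition
\ref{criterion}, we have to count the pairs \((u,h)\) which satisfy (\ref{sums}).\\

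Put \(A=y+x\) and \(B=y-x\), so that \(A>B\ge0\). For \(\rho>2|\delta|\), let:
\[\Phi(\rho,\delta)=(\rho+2\delta)^{-3/2}+(\rho-2\delta)^{-3/2}.\]
The three sums in (\ref{sums}) are values of this one function:
\begin{align*}
s_{12}+s_{34}&=\Phi(A^2+B^2,AB)=(A+B)^{-3}+(A-B)^{-3}=:C,\\
s_{13}+s_{24}&=\Phi(u^2+h^2+A^2,Au),\\
s_{14}+s_{23}&=\Phi(u^2+h^2+B^2,Bu).
\end{align*}
As a function of \(\rho\), \(\Phi\) decreases from \(+\infty\) to \(0\) with negative
derivative. So the level curve \(\Phi=C\) is the graph \(\rho=g(\delta)\) of a smooth
even function on \(\mathbb R\), with:
\begin{equation}
\label{g}
g(\delta)>2|\delta|,\qquad g(AB)=A^2+B^2.
\end{equation}
Since \(\Phi\) is strictly convex, we have \(\Phi<C\) inside every chord of this graph,
so the chord lies above the graph. Thus \(g\) is strictly convex: \(g'\) is strictly
increasing, and \(g'(0)=0\) by evenness.\\

Equations (\ref{sums}) say that \(u^2+h^2+A^2=g(Au)\) and \(u^2+h^2+B^2=g(Bu)\).
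Subtraction separates the unknowns:
\begin{equation}
\label{G}
G(u):=g(Au)-g(Bu)=A^2-B^2,\qquad h^2=g(Bu)-u^2-B^2.
\end{equation}
The function \(G\) is even, and \(G'(u)=Ag'(Au)-Bg'(Bu)>0\) for \(u>0\). By (\ref{g}):
\[G(B)=A^2+B^2-g(B^2)<A^2-B^2<g(A^2)-A^2-B^2=G(A).\]
So the first equation of (\ref{G}) has exactly two roots \(\pm u_0\), and \(B<u_0<A\).
These bounds give:
\[\Phi(u_0^2+B^2,Bu_0)=(u_0+B)^{-3}+(u_0-B)^{-3}>C,\]
which means that \(u_0^2+B^2<g(Bu_0)\). So the second equation of (\ref{G}) determines
one height \(h>0\), the same for both roots. This proves that there are exactly
two configurations.\\

The change from \(u_0\) to \(-u_0\) is the stated reflection and exchange of bodies.
The bases project onto \([-y,y]\) and \([u-x,u+x]\), so the bounds \(y-x<|u|<y+x\) say that
the trapezoids are semi-balanced. If \(x=y\), then \(r_{12}=r_{34}\) and
\(r_{14}=r_{23}\), and (\ref{sums}) makes the four sides equal. QED

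\section{An extension to other force laws.}

\begin{thm}
Theorems \ref{zero} and \ref{nonzero} remain true if
\(\vec F(\vec e)=\vec e/\|\vec e\|^p\) and \(s_{ij}=r_{ij}^{-p}\), for any real \(p>1\).
\end{thm}

{\bf Proof.} In proposition \ref{pairs}, replace \(\ell^{-3}\) and \(\ell^{-2}\) by the
decreasing powers \(\ell^{-p}\) and \(\ell^{1-p}\). In theorem \ref{zero}, take
\(\varphi(s)=s^{-2/p}\) and use \(r^{-p}\ge p+1-pr\). In theorem \ref{nonzero}, replace
the exponents \(-3/2\) and \(-3\) by \(-p/2\) and \(-p\). Every monotonicity and convexity
property and every limit used above is unchanged. QED\\

For \(p=2\), these are the equations of four point vortices in rigid translation
(\(\xi=0\)) or rigid rotation (\(\xi\ne0\)). For \(x=y\), we recover the two rhombi
found by Hampton, Roberts and Santoprete ([6], section 4.2).

\section*{References.}

[1] A. Albouy,
Sym\'etrie des configurations centrales de quatre corps.
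C. R. Acad. Sci. Paris 320, pp. 217-220 (1995).\\

[2] A. Albouy,
The symmetric central configurations of four equal masses.
Contemp. Math. 198, pp. 131-135 (1996).\\

[3] A. Albouy,
On a paper of Moeckel on central configurations.
Regular Chaotic Dyn. 8, no 2, pp. 133-142 (2003).\\

[4] M. Celli,
The central configurations of four masses \(x\), \(-x\), \(y\), \(-y\).
J. Differential Equations 235, pp. 668-682 (2007). arXiv:math/0609578.\\

[5] M. Hampton, R. Moeckel,
Finiteness of relative equilibria of the four-body problem.
Invent. Math. 163, no 2, pp. 289-312 (2006).\\

[6] M. Hampton, G. E. Roberts, M. Santoprete,
Relative equilibria in the four-vortex problem with two pairs of equal vorticities.
J. Nonlinear Sci. 24, pp. 39-92 (2014). arXiv:1208.4204.\\

[7] S. Smale,
Mathematical problems for the next century.
Math. Intelligencer 20, no 2, pp. 7-15 (1998).\\

[8] X. Yu, S. Zhu,
On the finiteness of four-body central configurations.
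Ann. Sc. Norm. Super. Pisa Cl. Sci., published online.

\end{document}
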